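\documentclass[12pt]{amsart}
\usepackage[left=3cm,top=2.5cm,bottom=2.5cm,right=3cm]{geometry}
\usepackage{times}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\KK}{\mathbb K}
\newcommand{\EE}{\mathbb E}
\newcommand{\cR}{\mathcal R}
\newcommand{\Fd}{F^{\pi_d}}
\newcommand{\bfp}{\mathbf p}
\newcommand{\dt}{\partial_t}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}

\title[Bipartite maps with bounded face degrees]{Orthogonal polynomials and recurrences for bipartite maps with bounded face degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bonzom recently proved that bipartite maps of all genera with faces of degree at most $d$ can be counted by a triangular system of $d-1$ recurrence relations, which comes from ordinary differential equations in the edge variable. His proof combines the KP hierarchy with the Virasoro constraints through several rounds of elimination. We give a short proof which uses neither. The generating function is a Hankel determinant, and we consider two consecutive orthogonal polynomials of the corresponding weight. Differentiating their three products and integrating by parts twice gives an explicit system of ODEs for every $d$. The recurrences and their leading coefficients can be read directly from this system.
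\end{abstract}

\maketitle

\section{Introduction}

A map is a graph drawn on a closed oriented surface so that its faces are discs, and it is bipartite if its vertices are properly colored black and white. The degree of a face is then half the length of its boundary. A bipartite map with $n$ labeled edges, connected or not, is encoded by a pair of permutations $(\sigma_\bullet,\sigma_\circ)\in S_n^2$ \cite{LZ}. The cycles of $\sigma_\bullet$ and $\sigma_\circ$ are the black and white vertices. The cycles of $\sigma_\bullet\sigma_\circ$ are the faces, and their lengths are the face degrees. Let $c(\sigma)$ be the number of cycles of $\sigma$, let $\bfp=(p_1,p_2,\dotsc)$ be indeterminates, and let $p_\sigma$ be the product of the $p_{|\gamma|}$ over the cycles $\gamma$ of $\sigma$. The generating function of bipartite maps is
\begin{equation}\label{Tau}
\tau(t,u,v,\bfp)=\sum_{n\geq0}\frac{t^n}{n!}\sum_{\sigma_\bullet,\sigma_\circ\in S_n}u^{c(\sigma_\bullet)}v^{c(\sigma_\circ)}p_{\sigma_\bullet\sigma_\circ},
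\end{equation}
and $F=\ln\tau\in\QQ[u,v,\bfp][[t]]$ counts the connected ones. The genus is recovered from the exponents by Euler's formula.

\subsection*{Recurrences from integrability}
Goulden and Jackson \cite{GJ} used the first equation of the KP hierarchy to count triangulations by size and genus. The same equation gave recurrences for bipartite quadrangulations, due to Carrell and Chapuy \cite{CC}, and for bipartite maps with no control on the faces, due to Kazarian and Zograf \cite{KZ}. Louf \cite{Louf} controlled all face degrees by means of the Toda hierarchy, but his formula involves shifts of $u$ and $v$, so it is not an ODE in $t$. Bonzom \cite{Bon} obtained ODEs in $t$ for any bound on the face degrees. The purpose of this article is to give a simpler proof of his theorem.

\subsection*{Main result}
Fix $d\geq2$. Let $\KK_d=\QQ[u,v,p_1,\dotsc,p_d]$ and let $\pi_d$ be the specialization $p_i=0$ for $i>d$. We write $F_k=\partial F/\partial p_k$, $\Fd=\pi_dF$ and $\Fd_k=\pi_dF_k$, and we expand\footnote{Thus $f_n$ counts rooted maps, as in \cite[Section 5]{Bon}. The introduction of \cite{Bon} omits the operator $t\dt$, which is needed for the identity $f_n=f^{(1)}_{n+1}$.}
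\[
t\dt\Fd=\sum_{n\geq1}f_nt^n,\qquad \Fd_k=\sum_{n\geq1}f^{(k)}_nt^n .
\]
The notation $f^{(k)}_{<n}$ stands for the family $(f^{(k)}_m)_{m<n}$, and likewise for $f^{(k)}_{\leq n}$.

\begin{thm}[Bonzom {\cite[Theorem 1.1]{Bon}}]\label{thm:Main}
One has $f_n=f^{(1)}_{n+1}$ for all $n\geq1$, and $f^{(1)}_1=uv$. The series $\Fd_1,\dotsc,\Fd_{d-1}$ satisfy $d-1$ polynomial ODEs in $t$ with coefficients in $\KK_d[t]$. Extracting coefficients from them gives
\begin{equation}\label{Rec}
P_k(n)f^{(k)}_n=R_k\bigl(n,f^{(1)}_{\leq n},\dotsc,f^{(k-1)}_{\leq n},f^{(k)}_{<n},\dotsc,f^{(d-1)}_{<n}\bigr)
\end{equation}
for all $1\leq k\leq d-1$ and $n\geq1$ with $(k,n)\neq(1,1)$. Here $R_k$ is polynomial in its arguments with coefficients in $\KK_d$, and $P_k\in\KK_d[n]$ satisfies $P_k(n)\neq0$ for all these $(k,n)$. In particular \eqref{Rec} determines all the $f^{(k)}_n$.
\end{thm}

Our proof gives $P_1(n)=n+1$ for $d=2$. For $d\geq3$ it gives $P_k(n)=(uv)^{d-1}L_k(n)$ with
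\begin{equation}\label{L}
L_1(n)=n(n-1),\qquad L_2(n)=2n,\qquad L_k(n)=kn(n+1)\quad(k\geq3).
\end{equation}

\subsection*{Comparison with \cite{Bon}}
Bonzom expresses the second derivatives of $F$ through the Dubrovin--Natanzon form of the KP hierarchy \cite{DN}. This brings in the series $\Fd_d,\dotsc,\Fd_{2d-1}$, which he eliminates with the Virasoro constraints and a second use of the hierarchy. Triangularity and the non-vanishing of $P_k$ then require following individual terms through these substitutions.

We use instead the fact that $\tau$ is a Hankel determinant. Everything is then expressed by the three products $q_Nq_{N-1}$, $q_N^2$ and $q_{N-1}^2$ of two orthogonal polynomials. The resulting system is given by the recursion \eqref{BC}, and for $d\geq3$ no series of index $d$ or more ever appears in it. It differs from the system of \cite{Bon}, in that we divide by $\dt\Fd_1$ and not by $p_d$. For $d=2$ we recover the same ODE.

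\subsection*{Earlier work on the method}
The tools are classical. Counting maps with orthogonal polynomials goes back to Bessis, Itzykson and Zuber \cite{BIZ}, and a footnote of \cite{Bon} points to this origin of integrability. Proposition \ref{prop:Hankel} is the known identification of $\tau$ with the Laguerre ensemble, see \cite{HSS} and \cite[Corollary 1]{YZ}. The idea of using the first Toda flow to remove shifts of the matrix size is that of Bonora and Xiong \cite{BX}. Up to normalization, \eqref{BC} and \eqref{Lax} are the matrix-resolvent recursion of the nonlinear Schr\"odinger hierarchy, see Fu and Yang \cite{FY}. Equations \eqref{String} are Freud, or string, equations. Combining such equations with the Toda flow is a standard way to Painlev\'e equations \cite{Mag}, and the weight of the case $d=2$ is treated in \cite{FVZ}. Our contribution is to observe that these identities close on $\Fd_1,\dotsc,\Fd_{d-1}$ and are already triangular.

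We take three textbook facts for granted: Wick's formula, the eigenvalue density of a Wishart matrix, and Heine's formula. They are stated in Section \ref{sec:Maps}.

\subsection*{Plan}
Section \ref{sec:Maps} writes $\tau$ as a Hankel determinant, and Section \ref{sec:OP} introduces the orthogonal polynomials. The ODEs are derived in Section \ref{sec:ODEs} and turned into recurrences in Section \ref{sec:Rec}.

\section{Bipartite maps and Hankel determinants}\label{sec:Maps}

Throughout, $\delta$ denotes the derivation
\[
\delta=t^2\dt .
\]
Fix an integer $\alpha\geq0$ and let $\Lambda=\QQ[\bfp]((t))$. We define a $\Lambda$-linear form on $\Lambda[x]$ by
\[
\br{g}=\int_0^\infty g(x)\,x^\alpha\exp\Bigl(-\frac xt+\sum_{i\geq1}\frac{p_i}{i}x^i\Bigr)dx ,
\]
where one expands $\exp(\sum_ip_ix^i/i)=\sum_me_mx^m$ and integrates term by term. In other words $\br{x^k}=\sum_{m\geq0}e_m\,(k+m+\alpha)!\,t^{k+m+\alpha+1}$. Differentiation under the integral and integration by parts give
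\begin{gather}
\delta\br g=\br{\delta g+xg},\qquad k\partial_{p_k}\br g=\br{k\partial_{p_k}g+x^kg},\label{Diff}\\
\br{xg}=t\br{x\partial_xg+(\alpha+1)g}+t\sum_{i\geq1}p_i\br{x^ig}.\label{IBP}
\end{gather}
As formal identities, they are checked on powers of $x$ using $k\partial_{p_k}e_m=e_{m-k}$ and $me_m=\sum_ip_ie_{m-i}$.

\begin{prop}\label{prop:Hankel}
Let $Z_n=\det\bigl(\br{x^{i+j}}\bigr)_{0\leq i,j<n}$. For $n\geq1$ there is a rational number $\kappa_n>0$ such that
\[
Z_n=\kappa_n\,t^{n(n+\alpha)}\,\tau(t,n,n+\alpha,\bfp).
\]
In particular $Z_n$ is invertible in $\Lambda$.
\end{prop}

\begin{proof}
Let $X$ be an $n\times(n+\alpha)$ matrix of independent standard complex Gaussian variables, and let $\Delta=\prod_{i<j}(x_j-x_i)$. The eigenvalues of $XX^*$ have density proportional to $\Delta^2\prod_ix_i^\alpha e^{-x_i}$ on $(0,\infty)^n$ \cite[Chapter 3]{For}. Heine's formula \cite[Section 2.2]{Sze} states that for a weight $w$,
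\[
\det\Bigl(\int x^{i+j}w(x)\,dx\Bigr)_{0\leq i,j<n}=\frac1{n!}\int\Delta^2\prod_{i=1}^nw(x_i)\,dx_i .
\]
We apply it to our weight and rescale $x_i\mapsto tx_i$. With $\kappa_n=\det\bigl((i+j+\alpha)!\bigr)_{0\leq i,j<n}>0$, the exponential formula gives
\[
\frac{Z_n}{\kappa_nt^{n(n+\alpha)}}=\EE\exp\Bigl(\sum_{i\geq1}\frac{p_it^i}{i}\tr(XX^*)^i\Bigr)
=\sum_{m\geq0}\frac{t^m}{m!}\sum_{\varphi\in S_m}p_\varphi\,\EE\prod_{\gamma}\tr(XX^*)^{|\gamma|},
\]
where $\gamma$ runs over the cycles of $\varphi$. The product of traces is the sum of $\prod_{e=1}^mX_{i(e),j(e)}\overline{X}_{i(\varphi e),j(e)}$ over all functions $i$ and $j$ from $\{1,\dotsc,m\}$ to the row and column indices. By Wick's formula, the expectation of this monomial is the number of ways to match its factors $X$ with factors $\overline X$ carrying the same indices. This is the number of $\sigma\in S_m$ with $i=i\circ\varphi\sigma$ and $j=j\circ\sigma$. Summing over $i$ and $j$ gives $\sum_\sigma n^{c(\varphi\sigma)}(n+\alpha)^{c(\sigma)}$, and we obtain \eqref{Tau} with $\sigma_\bullet=\varphi\sigma$ and $\sigma_\circ=\sigma^{-1}$.
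\end{proof}

A polynomial in $u,v$ which vanishes at $(N,N+\alpha)$ for all integers $N\geq1$ and $\alpha\geq0$ is zero. It is therefore enough to check at these points any identity between series whose coefficients are polynomial in $u$, $v$ and $(uv)^{-1}$. For instance, by \eqref{Diff} the derivations $\partial_{p_1}$ and $\delta$ agree on every $\br{x^k}$, hence on $Z_N$. Proposition \ref{prop:Hankel} then gives
\begin{equation}\label{F1}
F_1=uvt+\delta F .
\end{equation}

\section{Orthogonal polynomials}\label{sec:OP}

Since all the $Z_n$ are invertible, Gram--Schmidt orthogonalization produces monic polynomials $q_n\in\Lambda[x]$ of degree $n$ with $\br{q_nq_m}=0$ for $m\neq n$. The norms $h_n=\br{q_n^2}$ are invertible, because $Z_n=h_0\dotsm h_{n-1}$. As usual, there is a three-term recurrence
\begin{equation}\label{Three}
xq_n=q_{n+1}+b_nq_n+r_nq_{n-1},\qquad r_n=h_n/h_{n-1},
\end{equation}
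with the conventions $q_{-1}=0$ and $r_0=0$.

\begin{lemma}\label{lem:Toda}
For all $n\geq0$,
\begin{equation}\label{Toda}
\delta h_n=b_nh_n,\qquad \delta q_n=-r_nq_{n-1}=q_{n+1}-(x-b_n)q_n .
\end{equation}
Moreover, for $k,N\geq1$ and $(u,v)=(N,N+\alpha)$,
\begin{equation}\label{dF}
k\,\delta F_k=\br{x^kq_Nq_{N-1}}/h_{N-1}.
\end{equation}
\end{lemma}

\begin{proof}
As $q_n$ is monic, $\delta q_n$ and $\partial_{p_k}q_n$ have degree less than $n$ and are orthogonal to $q_n$. Thus \eqref{Diff} gives $\delta h_n=\br{xq_n^2}=b_nh_n$ and $k\partial_{p_k}h_n=\br{x^kq_n^2}$. For $m<n$ it gives
\[
0=\delta\br{q_nq_m}=\br{(\delta q_n+xq_n)q_m}=\br{(\delta q_n+r_nq_{n-1})q_m},
\]
so $\delta q_n+r_nq_{n-1}=0$. This proves \eqref{Toda}, and shows that for all $g\in\Lambda[x]$
\begin{equation}\label{Rule}
\delta\frac{\br{x^kg}}{h_n}=\frac{\br{x^k(\delta g+(x-b_n)g)}}{h_n}.
\end{equation}
By Proposition \ref{prop:Hankel}, $kF_k=k\partial_{p_k}Z_N/Z_N=\sum_{n<N}\br{x^kq_n^2}/h_n$. For $g=q_n^2$ we have $\delta g+(x-b_n)g=q_{n+1}q_n-r_nq_nq_{n-1}$. Hence the sum telescopes when $\delta$ is applied, and \eqref{dF} follows.
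\end{proof}

\section{A differentially algebraic system}\label{sec:ODEs}

\subsection{The coupled ODEs}
Let $A_0=0$ and, for $k\geq1$,
\[
A_k=k\,\delta\Fd_k=k\sum_{n\geq1}nf^{(k)}_nt^{n+1}.
\]
By \eqref{F1} we have $A_1=uvt^2+O(t^3)$, so $A_1$ is invertible in $\KK_d[(uv)^{-1}]((t))$. In this ring we set
\[
\beta_\pm=\frac{A_2\pm\delta A_1}{2A_1},
\]
and we define $B_k$ and $C_k$ by $B_0=C_0=A_1$ and
\begin{equation}\label{BC}
B_{k+1}=\beta_-B_k+\delta B_k+2A_1A_k,\qquad C_{k+1}=\beta_+C_k-\delta C_k+2A_1A_k .
\end{equation}
In particular $B_1=\frac12(A_2+\delta A_1)$ and $C_1=\frac12(A_2-\delta A_1)$.

\begin{prop}\label{prop:Key}
For all $k\geq0$,
\begin{equation}\label{Lax}
\delta A_k=B_k-C_k .
\end{equation}
Moreover,
\begin{equation}\label{String}
B_1=t(u+v+1)A_1+t\sum_{i=1}^dp_iB_i,\qquad C_1=t(u+v-1)A_1+t\sum_{i=1}^dp_iC_i .
\end{equation}
\end{prop}

\begin{proof}
We may take $(u,v)=(N,N+\alpha)$. Apply $\pi_d$ to all the objects of Section \ref{sec:OP}, write $r=r_N$, and let $\mu_k(g)=\br{x^kg}/h_{N-1}$. By \eqref{dF} and orthogonality, $A_k=\mu_k(q_Nq_{N-1})$ for all $k\geq0$. We claim that
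\begin{equation}\label{Claim}
B_k=\mu_k(q_N^2),\qquad C_k=\mu_k(rq_{N-1}^2).
\end{equation}

First, \eqref{Three} gives
\[
A_1=r,\qquad A_2=\br{xq_N\cdot xq_{N-1}}/h_{N-1}=r(b_N+b_{N-1}),
\]
and \eqref{Toda} gives $\delta r=r(b_N-b_{N-1})$. Hence $\beta_+=b_N$ and $\beta_-=b_{N-1}$.

Next, \eqref{Rule} reads $\delta\mu_k(g)=\mu_k(Dg)$ with $D=\delta+x-\beta_-$. By \eqref{Toda} we have $\delta q_N=-rq_{N-1}$ and $\delta q_{N-1}=q_N-(x-\beta_-)q_{N-1}$. Therefore
\begin{align*}
D(q_N^2)&=(x-\beta_-)q_N^2-2rq_Nq_{N-1},\\
D(rq_{N-1}^2)&=(\beta_+-x)rq_{N-1}^2+2rq_Nq_{N-1},\\
D(q_Nq_{N-1})&=q_N^2-rq_{N-1}^2 .
\end{align*}
Apply $\mu_k$ to these three lines. The first two say that the right-hand sides of \eqref{Claim} satisfy the recursion \eqref{BC}. They both equal $r=A_1$ for $k=0$, so \eqref{Claim} holds. The third line is then \eqref{Lax}.

Finally, $\br{x\partial_x(q_n^2)}=2nh_n$, so \eqref{IBP} with $g=q_n^2$ reads
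\[
\br{xq_n^2}=t(2n+\alpha+1)h_n+t\sum_{i=1}^dp_i\br{x^iq_n^2}.
\]
Take $n=N$ and $n=N-1$, and multiply by $1/h_{N-1}$ and $r/h_{N-1}$ respectively. Since $2N+\alpha=u+v$, this is \eqref{String}.
\end{proof}

\begin{thm}\label{thm:ODEs}
For every $d\geq2$,
\begin{align}
\delta A_1-2tA_1&=t\sum_{i=1}^dp_i(B_i-C_i),\tag{$E_1$}\label{E1}\\
A_2&=2t(u+v)A_1+t\sum_{i=1}^dp_i(B_i+C_i),\tag{$E_2$}\label{E2}\\
\delta A_k&=B_k-C_k\qquad(3\leq k\leq d-1).\tag{$E_k$}\label{Ek}
\end{align}
For $d\geq3$, these are $d-1$ ODEs which involve only $\Fd_1,\dotsc,\Fd_{d-1}$.
\end{thm}

\begin{proof}
The first two equations are the difference and the sum of the equations \eqref{String}, and the others are \eqref{Lax}. By \eqref{BC}, $B_k$ and $C_k$ are differential polynomials in $A_1^{\pm1}$, $A_2$ and the $A_j$ with $j<k$.
\end{proof}

\subsection{Applications}
In this subsection a prime denotes $\delta$, and $s=t^{-1}-p_1$, so that $s'=-1$. From \eqref{BC} we get $B_2-C_2=A_2'$ and
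\[
S\coloneqq B_2+C_2=A_1''+\frac{A_2^2-(A_1')^2}{2A_1}+4A_1^2 .
\]

\subsubsection{The case $d=2$}
Here $A_2$ has to be eliminated. Write $G=F^{\pi_2}_1$ and $A=A_1=G'$. Equation \eqref{E1} says that $(sA-G)'=p_2A_2'$. Both $sA-G$ and $A_2$ vanish at $t=0$, so $p_2A_2=sA-G$. Equation \eqref{E2} says that $sA_2=2(u+v)A+p_2S$. Multiplying it by $2p_2A$ and substituting for $p_2A_2$, we get
\[
s^2A^2-G^2=4p_2(u+v)A^2+p_2^2\bigl(2AA''-(A')^2+8A^3\bigr).
\]
We apply $\delta$ and divide by $2A$ to obtain
\[
s^2A'-sA-G=4p_2(u+v)A'+p_2^2(A'''+12AA').
\]
The left-hand side is $(s^2A+sG)'$, and $s^2A+sG=2uv+O(t)$. Integrating gives
\begin{equation}\label{ODE2}
s^2A+sG=2uv+4p_2(u+v)A+p_2^2(A''+6A^2).
\end{equation}
After multiplication by $t$, this is a polynomial ODE for $G$. It is the equation of \cite[Section 4.2.1]{Bon}, which extends that of \cite{CC}.

\subsubsection{The case $d=3$}
One more step of \eqref{BC} puts the system in the form
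\begin{align*}
sA_1'&=2A_1+p_2A_2'+p_3\Bigl(S'+\frac{A_2A_2'-A_1'S}{2A_1}\Bigr),\\
sA_2&=2(u+v)A_1+p_2S+p_3\Bigl(A_2''+\frac{A_2S-A_1'A_2'}{2A_1}+4A_1A_2\Bigr).
\end{align*}

\section{Recurrence relations}\label{sec:Rec}

Let $\theta=t\dt$, so that $\delta=t\theta$, and let
\[
a_k=t^{-2}A_k=k\,\dt\Fd_k=k\sum_{n\geq1}nf^{(k)}_nt^{n-1}.
\]
Let $\cR_j$ be the ring of polynomial expressions in the $\theta^la_i$, for $l\geq0$ and $1\leq i\leq j$, with coefficients in $\KK_d[t]$. The coefficient of $t^{n-1}$ in a monomial is
\[
[t^{n-1}]\,t^e\prod_\nu\theta^{l_\nu}a_{i_\nu}=\sum_{\substack{n_\nu\geq1\\ \sum_\nu(n_\nu-1)=n-1-e}}\ \prod_\nu i_\nu n_\nu(n_\nu-1)^{l_\nu}f^{(i_\nu)}_{n_\nu},
\]
in which every $n_\nu$ is at most $n-e$. Hence, for $\Phi\in\cR_j$,
\begin{equation}\label{Extract}
[t^{n-1}]\,t^e\Phi\ \text{ is a polynomial over $\KK_d$ in }f^{(1)}_{\leq n-e},\dotsc,f^{(j)}_{\leq n-e},
\end{equation}
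namely a fixed finite combination of convolutions with polynomial weights.

\begin{lemma}\label{lem:Shape}
Let $k\geq1$ and $j=\max(2,k-1)$. Then $B_k$ and $C_k$ lie in $t^2a_1^{1-k}\cR_j$, and $B_k-C_k$ lies in $t^3a_1^{1-k}\cR_j$.
\end{lemma}

\begin{proof}
We have $\delta A_1=t^3(\theta+2)a_1$. This settles the case $k=1$, and shows that $\beta_\pm\in a_1^{-1}\cR_2$ and $\beta_+-\beta_-\in ta_1^{-1}\cR_2$. Moreover $\delta$ maps $t^ea_1^{-m}\cR_j$ into $t^{e+1}a_1^{-m-1}\cR_j$. The lemma follows by induction from \eqref{BC} and its consequence
\[
B_{k+1}-C_{k+1}=\delta(B_k+C_k)+\beta_-(B_k-C_k)-(\beta_+-\beta_-)C_k.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
The identities $f^{(1)}_1=uv$ and $f^{(1)}_{n+1}=f_n$ are the coefficients of \eqref{F1}.

For $d=2$, we take the coefficient of $t^{n-1}$ in \eqref{ODE2}. With $f^{(1)}_m=0$ for $m\leq0$, we find for $n\geq2$
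\begin{multline*}
(n+1)f^{(1)}_n=(2n-1)p_1f^{(1)}_{n-1}+(n-2)\bigl(4p_2(u+v)-p_1^2\bigr)f^{(1)}_{n-2}\\
+(n-2)(n-3)(n-4)p_2^2f^{(1)}_{n-4}+6p_2^2\sum_{i+j=n-3}ijf^{(1)}_if^{(1)}_j ,
\end{multline*}
which has the form \eqref{Rec}.

Let now $d\geq3$. The left-hand sides in Theorem \ref{thm:ODEs} are $t^3\theta a_1$, $t^2a_2$ and $t^3(\theta+2)a_k$. We multiply the equations by $a_1^{d-1}$ and cancel these powers of $t$. By Lemma \ref{lem:Shape}, they become
\begin{equation}\label{Normal}
a_1^{d-1}\,\theta a_1=t\Phi_1,\qquad a_1^{d-1}a_2=t\Phi_2,\qquad a_1^{d-1}(\theta+2)a_k=\Phi_k\quad(3\leq k\leq d-1),
\end{equation}
with $\Phi_1,\Phi_2\in\cR_{d-1}$ and $\Phi_k\in\cR_{k-1}$ for $k\geq3$. These are the polynomial ODEs of the theorem.

Take the coefficient of $t^{n-1}$ in the $k$-th equation of \eqref{Normal}. By \eqref{Extract}, the right-hand side involves only $f^{(1)}_{<n},\dotsc,f^{(d-1)}_{<n}$ if $k\leq2$, and only $f^{(1)}_{\leq n},\dotsc,f^{(k-1)}_{\leq n}$ if $k\geq3$. With $L_k$ as in \eqref{L}, and since $a_1=uv+O(t)$, the left-hand side is
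\[
(uv)^{d-1}L_k(n)f^{(k)}_n+\sum_{m=1}^{n-1}L_k(m)f^{(k)}_m\,[t^{n-m}]a_1^{d-1}.
\]
The $m$-th term of the sum involves only $f^{(k)}_m$ and $f^{(1)}_{\leq n-m+1}$. For $k\geq2$, these are allowed arguments of $R_k$. For $k=1$ the term $m=1$ vanishes, because $L_1(1)=0$, and the other terms involve only $f^{(1)}_{<n}$. Moving the sum to the right-hand side thus gives \eqref{Rec} with $P_k(n)=(uv)^{d-1}L_k(n)$.

For $n\geq1$, this coefficient vanishes only at $(k,n)=(1,1)$. As $\KK_d$ is an integral domain, the relations \eqref{Rec} determine the $f^{(k)}_n$ from $f^{(1)}_1=uv$, in the lexicographic order of $(n,k)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BIZ} D.~Bessis, C.~Itzykson and J.-B.~Zuber, \emph{Quantum field theory techniques in graphical enumeration}, Adv. in Appl. Math. \textbf{1} (1980), 109--157.

\bibitem{BX} L.~Bonora and C.~S.~Xiong, \emph{Matrix models without scaling limit}, arXiv:hep-th/9209041.

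\bibitem{Bon} V.~Bonzom, \emph{Differential equations for bipartite maps with bounded face degrees}, arXiv:2608.10772.

\bibitem{CC} S.~R.~Carrell and G.~Chapuy, \emph{Simple recurrence formulas to count maps on orientable surfaces}, J. Combin. Theory Ser. A \textbf{133} (2015), 58--75.

\bibitem{DN} B.~A.~Dubrovin and S.~M.~Natanzon, \emph{Real theta-function solutions of the Kadomtsev--Petviashvili equation}, Math. USSR-Izv. \textbf{32} (1989), 269--288.

\bibitem{FVZ} G.~Filipuk, W.~Van Assche and L.~Zhang, \emph{The recurrence coefficients of semi-classical Laguerre polynomials and the fourth Painlev\'e equation}, arXiv:1105.5229.

\bibitem{For} P.~J.~Forrester, \emph{Log-gases and random matrices}, Princeton University Press, 2010.

\bibitem{FY} A.~Fu and D.~Yang, \emph{The matrix-resolvent method to tau-functions for the nonlinear Schr\"odinger hierarchy}, arXiv:2201.11020.

\bibitem{GJ} I.~P.~Goulden and D.~M.~Jackson, \emph{The KP hierarchy, branched covers, and triangulations}, Adv. Math. \textbf{219} (2008), 932--951.

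\bibitem{HSS} P.~J.~Hanlon, R.~P.~Stanley and J.~R.~Stembridge, \emph{Some combinatorial aspects of the spectra of normally distributed random matrices}, Contemp. Math. \textbf{138} (1992), 151--174.

\bibitem{KZ} M.~Kazarian and P.~Zograf, \emph{Virasoro constraints and topological recursion for Grothendieck's dessin counting}, Lett. Math. Phys. \textbf{105} (2015), 1057--1084.

\bibitem{LZ} S.~K.~Lando and A.~K.~Zvonkin, \emph{Graphs on surfaces and their applications}, Springer, 2004.

\bibitem{Louf} B.~Louf, \emph{Simple formulas for constellations and bipartite maps with prescribed degrees}, Canad. J. Math. \textbf{73} (2021), 160--176.

\bibitem{Mag} A.~P.~Magnus, \emph{Painlev\'e-type differential equations for the recurrence coefficients of semi-classical orthogonal polynomials}, J. Comput. Appl. Math. \textbf{57} (1995), 215--237.

\bibitem{Sze} G.~Szeg\H{o}, \emph{Orthogonal polynomials}, 4th ed., Amer. Math. Soc. Colloq. Publ. \textbf{23}, 1975.

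\bibitem{YZ} D.~Yang and J.~Zhou, \emph{Grothendieck's dessins d'enfants in a web of dualities. III}, arXiv:2204.11074.

\end{thebibliography}

\end{document}
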